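\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}

\newcommand{\claw}{K_{1,3}}
\newcommand{\Gt}{\Gamma_3}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\ }

\title{A short proof of the closure theorem for Hamilton-connectedness
in $\{\claw,\Gt\}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Gt$ consist of two disjoint triangles connected by a path with three edges.
Kabela, Ryj\'a\v{c}ek, Skyvov\'a and Vr\'ana defined a closure of
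$\{\claw,\Gt\}$-free graphs that keeps both $\Gt$-freeness and the failure of
Hamilton-connectedness. With the help of a computer, they proved that the closure
of a 3-connected graph is a line graph of a multigraph.

We give a short proof of this theorem that uses no computer. The proof needs no
connectivity assumption, and it shows that completing one vertex at a time is
enough.
\end{abstract}

\section{Terminology and notation}
\label{sec-notation}

Graphs are finite and simple, and multigraphs may have parallel edges. Undefined
terms are as in \cite{BM08}. We write $u\sim v$ when $u$ and $v$ are adjacent,
$N(x)$ and $N[x]$ for the open and closed neighborhoods of $x$, and $\la M\ra$ for
the subgraph induced by $M$. A \emph{clique} is a set of pairwise adjacent
vertices. A vertex $x$ is \emph{simplicial} if $N(x)$ is a clique, \emph{eligible}
if $\la N(x)\ra$ is connected and not complete, and \emph{locally 2-connected} if
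$\la N(x)\ra$ is 2-connected. A graph is \emph{Hamilton-connected} if every two of
its vertices are the ends of a hamiltonian path. It is \emph{$\mathcal F$-free} if
none of its induced subgraphs is isomorphic to a graph in $\mathcal F$.

The path and the cycle on $k$ vertices are $P_k$ and $C_k$. The \emph{wheel} $W_k$
consists of $C_k$ and a \emph{center} adjacent to all its vertices. We also use
the following graphs.
\begin{itemize}
\item The \emph{claw} is $\claw$. An induced claw with center $c$ is written
  $(c;y_1,y_2,y_3)$.
\item The graph $\Gt$ is the union of a path $p_1p_2p_3p_4$ and two triangles
  $t_1t_2p_1$ and $p_4t_3t_4$. An induced copy with these labels is written
  $\Gamma(t_1,t_2;p_1,p_2,p_3,p_4;t_3,t_4)$.
\item The graph $P_6^2$ has vertices $v_0,\dots,v_5$, where $v_i\sim v_j$ exactly
  when $|i-j|\in\{1,2\}$. Adding the edge $v_0v_5$ gives $P_6^{2+}$. Both graphs
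  have the automorphism $v_i\mapsto v_{5-i}$.
\item The graph $S$ consists of a triangle $z_1z_2z_3$ and three vertices
  $z_4,z_5,z_6$ with neighborhoods $\{z_1,z_3\}$, $\{z_1,z_2\}$, $\{z_2,z_3\}$,
  respectively. Its vertices of degree~4 are $z_1,z_2,z_3$.
\end{itemize}

\section{Introduction}
\label{sec-intro}

For which connected graphs $X$ is every 3-connected $\{\claw,X\}$-free graph
Hamilton-connected? The answer is positive, for example, for two triangles joined
by an edge \cite{BFHTV02} and for $P_9$ \cite{BGHJFW14}; see \cite{KRSV1} for the
full list of known cases. The case $X=\Gt$ was settled by Kabela, Ryj\'a\v{c}ek,
Skyvov\'a and Vr\'ana.

\begin{theoremA}[\cite{KRSV2}]
\label{thmA-HC}
If a $\{\claw,\Gt\}$-free graph is 3-connected, then it is Hamilton-connected.
\end{theoremA}

Their proof starts with a reduction to line graphs of multigraphs, which is the
subject of the separate paper \cite{KRSV1}. The reduction uses the
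\emph{$\Gt$-closure}, whose definition we recall in Section~\ref{sec-closure}.

\begin{theoremA}[{\cite[Theorem 2]{KRSV1}}]
\label{thmA-closure}
Each $\Gt$-closure of a 3-connected $\{\claw,\Gt\}$-free graph is a line graph of
a multigraph.
\end{theoremA}

The proof in \cite{KRSV1} excludes $W_5$, $W_4$, $P_6^2$ and $P_6^{2+}$ from the
closure by separate case analyses. The analysis for $W_4$ relies on computer
searches, produces ten exceptional graphs, and requires completions at several
vertices at once. We know of no other proof. (Theorem~\ref{thmA-HC} implies
Theorem~\ref{thmA-closure}, but it is itself derived from
Theorem~\ref{thmA-closure}.)

We prove Theorem~\ref{thmA-closure} without the connectivity assumption
(Theorem~\ref{thm-main}), and we use no result of \cite{KRSV1} or \cite{KRSV2}.
Two observations shorten the argument. First, $W_4$ is the line graph of $K_4-e$,
so there is no need to exclude it. Second, the graphs that do have to be excluded
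can all be treated with one description of the neighborhood of a vertex $x$ whose
completion creates a $\Gt$. The neighbors of $x$ split into two cliques and a set
of twins of $x$, and adjacent vertices from different cliques have the same
neighbors outside $N[x]$. This is how the edges meeting a given edge of a
multigraph behave.

Several ingredients come from \cite{KRSV1}. These are the use of the three known
results quoted in Section~\ref{sec-prelim} and the idea of locating a new edge in
the created $\Gt$. Our Lemma~\ref{lem-twins} is in substance Lemma~5 of
\cite{KRSV1} together with Claims~1 and~2 in the proof of Proposition~10 there. We
reprove it and apply it from the start. Our Lemmas~\ref{lem-square}
and~\ref{lem-cross} replace the rest of the proof of that proposition, where
arguments of a similar kind occur in individual subcases.

Section~\ref{sec-prelim} contains the quoted results and two lemmas on claw-free
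graphs. The theorem is proved in Section~\ref{sec-closure}, and
Section~\ref{sec-concluding} comments on its scope.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Line graphs of multigraphs}

Define three further graphs, numbered as in \cite{KRSV1}. The graph $G_5$ consists
of a path $l_1l_2l_3l_4$ and two nonadjacent vertices $m,m'$, each adjacent to all
four vertices of the path. The graphs $G_6$ and $G_7$ have vertices
$w_0,w_1,\dots,w_6$, and their only nonadjacent pairs are
\[
G_6:\ w_1w_2,\ w_4w_5,\ w_3w_6;\qquad\qquad
G_7:\ w_1w_2,\ w_4w_5,\ w_3w_6,\ w_2w_3,\ w_3w_4 .
\]

\begin{theoremA}[Bermond and Meyer \cite{BM73}]
\label{thmA-BM}
The line graphs of multigraphs are exactly the
$\{\claw,W_5,P_6^2,P_6^{2+},G_5,G_6,G_7\}$-free graphs.
\end{theoremA}

\subsection{Closure operations}

The \emph{local completion} $G^*_x$, introduced by Ryj\'a\v{c}ek \cite{R97},
arises from $G$ by turning $N(x)$ into a clique. The added edges are called
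\emph{new}. If $G$ is claw-free, then $G^*_x$ is claw-free as well. Indeed, if a
claw $(c;y_1,y_2,y_3)$ of $G^*_x$ has a new edge $cy_1$, then
$y_2,y_3\notin N[x]$, and $(c;x,y_2,y_3)$ is a claw of $G$.

A local completion can make a graph Hamilton-connected. The next two results
restrict when this happens. They also underlie the closures of \cite{RV11} and
\cite{KRTV12}, which do not preserve $\Gt$-freeness in general. We state the
second one only for hamiltonian paths.

\begin{theoremA}[Ryj\'a\v{c}ek and Vr\'ana \cite{RV10}]
\label{thmA-RV}
If $x$ is a locally 2-connected vertex of a claw-free graph $G$ and $G^*_x$ is
Hamilton-connected, then so is $G$.
\end{theoremA}

\begin{propositionA}[Brandt, Favaron and Ryj\'a\v{c}ek \cite{BFR00}]
\label{propA-BFR}
Let $G$ be claw-free, let $x$ be eligible, and let $u_1,u_2$ be distinct vertices
that are the ends of a hamiltonian path in $G^*_x$ but not in $G$. Then
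\begin{itemize}
\item[$(i)$] $G$ has an induced copy of $S$ in which both $x$ and one of $u_1,u_2$
  have degree~4, or
\item[$(ii)$] $x\in\{u_1,u_2\}$ and $u_1\sim u_2$.
\end{itemize}
\end{propositionA}

The following facts are standard; part $(ii)$ is a special case of a lemma in
\cite{RV11}.

\begin{lemma}
\label{lem-local}
Let $x$ be a vertex of a claw-free graph.
\begin{itemize}
\item[$(i)$] If $\la N(x)\ra$ contains an induced $P_3$, then $x$ is eligible. If
  in addition $x$ is not locally 2-connected, then there is $c\in N(x)$ such that
  $\la N(x)\ra-c$ has two components, both complete, and $c$ lies on every induced
  $P_3$ of $\la N(x)\ra$.
\item[$(ii)$] If $x$ is the center of an induced $W_4$ or $W_5$, then $x$ is
  locally 2-connected.
\end{itemize}
\end{lemma}

\begin{proof}
There are no three independent vertices in $N(x)$. So a disconnected induced
subgraph of $\la N(x)\ra$ has two components, both complete, and contains no
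induced $P_3$. This gives $(i)$, with $c$ a cutvertex of $\la N(x)\ra$. Part $(ii)$
follows from $(i)$, because $C_4$ and $C_5$ still contain an induced $P_3$ after
any one vertex is deleted.
\end{proof}

\begin{lemma}
\label{lem-square}
Let $G$ be claw-free and not Hamilton-connected, and let $v_0,\dots,v_5$ induce
$P_6^2$ or $P_6^{2+}$ in $G$. Then $G^*_{v_i}$ is not Hamilton-connected for some
$i\in\{1,2,3,4\}$.
\end{lemma}

\begin{proof}
Suppose that all four completions are Hamilton-connected. By
Theorem~\ref{thmA-RV}, none of $v_1,\dots,v_4$ is locally 2-connected. By
Lemma~\ref{lem-local}, they are all eligible and none is the center of an induced
$W_4$ or $W_5$. For $c\in\{v_1,v_3\}$ put $K_c=N(c)\sm N[v_2]$. This set is a
clique because $G$ is claw-free. Note that $v_5\in K_{v_3}$.

\step{Claim 1.}
\emph{Let $c\in\{v_1,v_3\}$, and let $y_1,y_2$ be two nonadjacent common neighbors
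of $c$ and $v_2$. Then at most one of $y_1,y_2$ has a neighbor in $K_c$.}

\smallskip
Otherwise, add to the path $y_1v_2y_2$ a common neighbor of $y_1$ and $y_2$ in
$K_c$ or, if there is none, one neighbor of each in $K_c$. This gives an induced
$C_4$ or $C_5$ in $\la N(c)\ra$, a contradiction.

\step{Claim 2.}
\emph{Neither $v_2$ nor $v_3$ has degree 4 in an induced copy of $S$.}

\smallskip
By symmetry, suppose that $v_2=z_1$ in such a copy. Both $v_0v_1v_3v_4$ and
$z_4z_3z_2z_5$ are induced paths in $\la N(v_2)\ra$. The vertex $c$ given by
Lemma~\ref{lem-local}$(i)$ for $x=v_2$ is therefore an inner vertex of both paths.
So $c\in\{v_1,v_3\}$ and, by the symmetry of $S$, we may take $c=z_3$. In
particular, $z_6\in K_c$.

Let $\{r,r'\}=\{v_0,v_4\}$, where $r\sim c$ and $r'\not\sim c$. As $c$ is adjacent
to neither $r'$ nor $z_5$, these two vertices are equal or adjacent, or else there
is a claw at $v_2$. Hence $r'$, $z_5$ and $z_2$ lie in one component of
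$\la N(v_2)\ra-c$. This component is complete and $r\not\sim r'$, so $r$ lies in
the other one. Thus $r$ and $z_2$ are two nonadjacent common neighbors of $c$ and
$v_2$. Since $z_2\sim z_6$, Claim~1 shows that $r$ has no neighbor in $K_c$.

If $c=v_3$, then $r=v_4$ has the neighbor $v_5\in K_c$, which is impossible. So
$c=v_1$, $r=v_0$ and $z_6\not\sim v_0$. As $(v_1;v_0,v_3,z_6)$ is not a claw, we get
$z_6\in K_{v_3}$. Now $v_1$ and $v_4$ have the neighbors $z_6$ and $v_5$ in
$K_{v_3}$, contrary to Claim~1. This proves Claim~2.

\medskip
Choose distinct vertices $u_1,u_2$ that are not the ends of a hamiltonian path of
$G$. Proposition~\ref{propA-BFR} for $x=v_2$ and for $x=v_3$, together with
Claim~2, gives $\{u_1,u_2\}=\{v_2,v_3\}$. But then neither of its alternatives can
hold for $x=v_1$, a contradiction.
\end{proof}

\section{$\Gt$-closure}
\label{sec-closure}

We recall the definitions from \cite{KRSV1}. Let $G$ be a graph that is not
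Hamilton-connected. A vertex $x$ is \emph{feasible} if it is not simplicial and
$G^*_x$ is not Hamilton-connected. A nonempty set $M$ is \emph{feasible} if its
vertices can be completed one after another so that each is feasible when its turn
comes. The resulting graph is denoted by $G^*_M$.

Now let $G$ be $\{\claw,\Gt\}$-free. If $G$ is Hamilton-connected, its
\emph{$\Gt$-closure} is the complete graph on $V(G)$. Otherwise, replace $G$ by
$G^*_M$ for a feasible set $M$ such that $G^*_M$ is $\Gt$-free, and repeat until
there is no such set. Any graph at which this process stops is a
\emph{$\Gt$-closure} of $G$.

\begin{theorem}
\label{thm-main}
Each $\Gt$-closure of a $\{\claw,\Gt\}$-free graph is a line graph of a multigraph.
\end{theorem}

A complete graph is the line graph of a star, so we may assume that the original
graph is not Hamilton-connected. For the rest of this section, $G$ denotes the
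closure. Thus $G$ is $\{\claw,\Gt\}$-free and not Hamilton-connected, and the
stopping condition for one-element sets says that
\begin{equation}
\text{$G^*_x$ contains an induced $\Gt$ for every feasible vertex $x$.}
\tag{$*$}
\end{equation}
By Theorem~\ref{thmA-RV} and Lemma~\ref{lem-local}$(ii)$, the center of an induced
$W_4$ or $W_5$ is feasible. In view of Theorem~\ref{thmA-BM}, it suffices to show
that
\begin{itemize}
\item $G$ is $W_5$-free (Proposition~\ref{prop-W5}),
\item $G$ is $\{P_6^2,P_6^{2+}\}$-free (Proposition~\ref{prop-P6}),
\item $G$ is $\{G_5,G_6,G_7\}$-free (Proposition~\ref{prop-G567}).
\end{itemize}

A \emph{frame at $x$} is an induced subgraph of $G$ of one of the following types
(see Fig.~\ref{fig-frames}):
\begin{itemize}
\item[I.] a path $a\,x\,b\,b_1b_2b_3$ with a triangle $b_3tt'$;
\item[II.] a path $a\,x\,b\,b_1b_2$ with triangles $ss'a$ and $b_2tt'$;
\item[III.] a path $a_1a\,x\,b\,b_1$ with triangles $ss'a_1$ and $b_1tt'$.
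\end{itemize}
Type III has a symmetry that exchanges $a$ and $b$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
  nr/.style={circle,draw,fill=black,inner sep=1.6pt},
  fr/.style={circle,draw,fill=white,inner sep=1.6pt}]
\begin{scope}
\node at (-3.2,0) {I};
\draw (0,0)--(5,0)--(5.8,.4)--(5.8,-.4)--(5,0);
\node[nr,label=above:$a$] at (0,0) {};
\node[nr,label=above:$x$] at (1,0) {};
\node[nr,label=above:$b$] at (2,0) {};
\node[nr,label=above:$b_1$] at (3,0) {};
\node[fr,label=above:$b_2$] at (4,0) {};
\node[fr,label=above:$b_3$] at (5,0) {};
\node[fr,label=right:$t$] at (5.8,.4) {};
\node[fr,label=right:$t'$] at (5.8,-.4) {};
\end{scope}
\begin{scope}[yshift=-1.4cm]
\node at (-3.2,0) {II};
\draw (0,0)--(-.8,.4)--(-.8,-.4)--(0,0)--(4,0)--(4.8,.4)--(4.8,-.4)--(4,0);
\node[nr,label=left:$s$] at (-.8,.4) {};
\node[nr,label=left:$s'$] at (-.8,-.4) {};
\node[nr,label=above:$a$] at (0,0) {};
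\node[nr,label=above:$x$] at (1,0) {};
\node[nr,label=above:$b$] at (2,0) {};
\node[nr,label=above:$b_1$] at (3,0) {};
\node[fr,label=above:$b_2$] at (4,0) {};
\node[fr,label=right:$t$] at (4.8,.4) {};
\node[fr,label=right:$t'$] at (4.8,-.4) {};
\end{scope}
\begin{scope}[yshift=-2.8cm]
\node at (-3.2,0) {III};
\draw (-1,0)--(-1.8,.4)--(-1.8,-.4)--(-1,0)--(3,0)--(3.8,.4)--(3.8,-.4)--(3,0);
\node[fr,label=left:$s$] at (-1.8,.4) {};
\node[fr,label=left:$s'$] at (-1.8,-.4) {};
\node[nr,label=above:$a_1$] at (-1,0) {};
\node[nr,label=above:$a$] at (0,0) {};
\node[nr,label=above:$x$] at (1,0) {};
\node[nr,label=above:$b$] at (2,0) {};
\node[nr,label=above:$b_1$] at (3,0) {};
\node[fr,label=right:$t$] at (3.8,.4) {};
\node[fr,label=right:$t'$] at (3.8,-.4) {};
\end{scope}
\end{tikzpicture}
\caption{The three types of frames. Far vertices are white.}
\label{fig-frames}
\end{figure}

\begin{lemma}
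\label{lem-frame}
There is a frame at every feasible vertex $x$.
\end{lemma}

\begin{proof}
By $(*)$, the graph $G^*_x$ contains some
$F=\Gamma(t_1,t_2;p_1,p_2,p_3,p_4;t_3,t_4)$, and $F$ has a new edge because $G$ is
$\Gt$-free. The set $K=V(F)\cap N[x]$ is a clique of $F$ that contains both ends of
every new edge of $F$.

If $K$ is an edge of the path $p_1p_2p_3p_4$, then subdividing this edge by $x$
turns $F$ into a frame of type II or III. Otherwise we may assume that
$K\subseteq\{t_1,t_2,p_1\}$. Since $(p_1;t_1,t_2,p_2)$ is not a claw of $G$, one of
$t_1p_1$, $t_2p_1$ is new, say $t_1p_1$. Then the path $t_1xp_1p_2p_3p_4$ and the
triangle $p_4t_3t_4$ form a frame of type I.
\end{proof}

Given a frame $D$ at $x$, put
\[
A=N(x)\sm N[b],\qquad B=N(x)\sm N[a],\qquad T=N(x)\cap N(a)\cap N(b).
\]
As there is no claw at $x$, these sets partition $N(x)$, and $A$ and $B$ are
cliques. We have $a\in A$ and $b\in B$; moreover, $a$ has no neighbor in $B$, and
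$b$ has none in $A$. Call two vertices \emph{opposite} if one is in $A$ and the
other in $B$.

Let $R=V(D)\sm\{a,x,b\}$. Let $R_b\subseteq R$ consist of $t$, $t'$ and the
vertices $b_i$, and let $R_a=R\sm R_b$. A vertex of $R$ is \emph{far} if it is
adjacent to neither $a$ nor $b$. Claw-freeness gives three rules.
\begin{itemize}
\item[(1)] For $y\in N(x)$, the set $N(y)\cap R$ is a clique. In particular, $y$
  does not have neighbors in both $R_a$ and $R_b$.
\item[(2)] No vertex of $T$ has a far neighbor.
\item[(3)] Adjacent vertices $y\in A$ and $u\in B$ have the same far neighbors.
\end{itemize}
Indeed, a violation would give a claw of the form $(y;x,r,r')$, $(z;a,b,r)$,
$(y;a,u,r)$ or $(u;b,y,r)$, where $r,r'\in R$ and $z\in T$.

\begin{lemma}
\label{lem-twins}
For every frame at $x$ and every $z\in T$, we have $N[z]=N[x]$.
\end{lemma}

\begin{proof}
We first show that no $z\in T$ has a neighbor in $R$. If $z\sim b_1$, then $b_1$ is
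the only neighbor of $z$ in $R$, by (1) and (2). For types I, II and III,
respectively, we then find
\[
\Gamma(a,x;z,b_1,b_2,b_3;t,t'),\quad
\Gamma(s,s';a,z,b_1,b_2;t,t'),\quad
\Gamma(s,s';a_1,a,z,b_1;t,t').
\]
So $z\not\sim b_1$, and in type III also $z\not\sim a_1$ by symmetry. By (2), it
remains to consider type II with, say, $z\sim s$. Then (1) gives
$\Gamma(s,a;z,b,b_1,b_2;t,t')$, again a contradiction.

Let $z\in T$. The frame is not of type I, since otherwise we have
$\Gamma(x,z;b,b_1,b_2,b_3;t,t')$. Replacing $x$ by $z$ gives a frame at $z$, and
$x$ is a common neighbor of $a$, $z$ and $b$. So $x$ and $z$ play symmetric roles,
and it is enough to rule out a vertex $y\in N(x)\sm N[z]$. Such a vertex lies
outside the frame and is adjacent to $a$ or $b$.

\step{Case 1:} $y\sim b$.
Since $(b;y,z,b_1)$ is not a claw, $y\sim b_1$. Hence $y\notin T$ by the first
paragraph, so $y\not\sim a$. By (1), $y$ has no neighbor in $R_a$. In type III we
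find $\Gamma(s,s';a_1,a,z,b;y,b_1)$. In type II, (1) shows that $N(y)\cap R$ is
$\{b_1\}$ or $\{b_1,b_2\}$, and we find, respectively,
\[
\Gamma(a,z;x,y,b_1,b_2;t,t')\quad\text{or}\quad\Gamma(s,s';a,x,y,b_2;t,t').
\]

\step{Case 2:} $y\not\sim b$ and $y\sim a$.
Type III is symmetric to Case~1. In type II we have $y\sim s$, since $(a;y,z,s)$ is
not a claw. Then (1) gives $\Gamma(a,y;x,b,b_1,b_2;t,t')$.

\medskip
Both cases contradict the $\Gt$-freeness of $G$.
\end{proof}

Lemma~\ref{lem-twins} has the following immediate consequence.
\begin{itemize}
\item[(4)] Two nonadjacent neighbors of $x$ are opposite. A neighbor of $x$ that
  has a neighbor outside $N[x]$ belongs to $A\cup B$.
\end{itemize}

\begin{proposition}
\label{prop-W5}
The graph $G$ is $W_5$-free.
\end{proposition}

\begin{proof}
The center of an induced $W_5$ is feasible, so there is a frame at it. By (4), the
5-cycle of the wheel is covered by the two cliques $A$ and $B$, which is
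impossible.
\end{proof}

We can now extend (3) from the far vertices to all vertices outside $N[x]$.

\begin{lemma}
\label{lem-cross}
For every frame at $x$, adjacent vertices $y\in A$ and $u\in B$ have the same
neighbors outside $N[x]$.
\end{lemma}

\begin{proof}
Note that $y,u\notin V(D)$, and that $a\,y\,u\,b$ is an induced path. Suppose that
some $w\notin N[x]$ is adjacent to exactly one of $y$ and $u$.

We claim that $y$ and $u$ have no far neighbor. Otherwise, by (3), some far vertex
$r$ is adjacent to both. Suppose that $w\sim y$ and $w\not\sim u$. Since neither
$(y;a,u,w)$ nor $(y;x,r,w)$ is a claw, $w$ is adjacent to $a$ and to $r$. So
$a\,x\,u\,r\,w$ is an induced 5-cycle in $\la N(y)\ra$, contrary to
Proposition~\ref{prop-W5}. If instead $w\sim u$, the same argument gives the
5-cycle $b\,x\,y\,r\,w$ in $\la N(u)\ra$. This proves the claim.

In each type, $b_1$ has a far neighbor $r$. Since $(b_1;y,b,r)$ is not a claw,
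$y\not\sim b_1$. Thus $y$ has no neighbor in $R_b$, and $u$ has none in
$R_b\sm\{b_1\}$. We now find an induced $\Gt$ in each type.

\step{Type I.}
We have $\Gamma(x,y;u,b_1,b_2,b_3;t,t')$ if $u\sim b_1$, and
$\Gamma(x,u;b,b_1,b_2,b_3;t,t')$ otherwise.

\step{Type II.}
We have $\Gamma(a,y;x,b,b_1,b_2;t,t')$.

\step{Type III.}
By symmetry, $u$ has no neighbor in $R_a$. So the only possible edges between
$\{y,u\}$ and $R$ are $ya_1$ and $ub_1$. If both are present, we have
$\Gamma(s,s';a_1,y,u,b_1;t,t')$. If exactly one is present, say $ya_1$, we have
$\Gamma(a_1,a;y,u,b,b_1;t,t')$.

Suppose that neither is present. Then $w\notin V(D)$, and by symmetry we may assume
that $w\sim y$ and $w\not\sim u$. As before, $w\sim a$. Since $(a;x,w,a_1)$ is not a
claw, $w\sim a_1$. A neighbor $r$ of $w$ in $\{b,b_1,t,t'\}$ would now give the
claw $(w;y,a_1,r)$. Hence we have $\Gamma(w,a;y,u,b,b_1;t,t')$.
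\end{proof}

\begin{proposition}
\label{prop-P6}
The graph $G$ is $\{P_6^2,P_6^{2+}\}$-free.
\end{proposition}

\begin{proof}
Suppose that $v_0,\dots,v_5$ induce one of these graphs. By Lemma~\ref{lem-square}
and symmetry, we may assume that some $x\in\{v_1,v_2\}$ is feasible. Take a frame
at $x$.

Let $x=v_2$. By (4), each of the pairs $v_1v_4$, $v_4v_0$, $v_0v_3$ is opposite.
Hence $v_1$ and $v_3$ are opposite. They are adjacent, but $v_5\notin N[x]$ is
adjacent to only one of them. This contradicts Lemma~\ref{lem-cross}.

Let $x=v_1$, so that $v_4,v_5\notin N[x]$. By (4), $v_0$ and $v_3$ are opposite and
$v_2\in A\cup B$. Hence $v_2$ is opposite to $v_0$ or to $v_3$, and it is adjacent
to both. But $v_4$ is adjacent to exactly one of $v_2,v_0$, and $v_5$ to exactly
one of $v_2,v_3$. This again contradicts Lemma~\ref{lem-cross}.
\end{proof}

\begin{proposition}
\label{prop-G567}
The graph $G$ is $\{G_5,G_6,G_7\}$-free.
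\end{proposition}

\begin{proof}
In an induced $G_5$, the vertex $x=l_2$ is the center of a $W_4$ with cycle
$l_1ml_3m'$. So $x$ is feasible, and we take a frame at it. By (4), both pairs
$l_1l_3$ and $mm'$ are opposite, so we may assume that $l_1$ is opposite to $m$.
But $l_1\sim m$, and $l_4\notin N[x]$ is adjacent to $m$ and not to $l_1$. This
contradicts Lemma~\ref{lem-cross}.

In an induced $G_6$ or $G_7$, the vertex $x=w_0$ is the center of a $W_4$ with
cycle $w_1w_4w_2w_5$. Again take a frame at $x$. By (4), one of the cliques $A,B$
contains $w_1,w_3,w_5$ and the other contains $w_2,w_4,w_6$. (This is forced in
$G_7$, and in $G_6$ it holds after exchanging labels within the nonadjacent pairs.)
The rest of the argument is symmetric in $a$ and $b$, so let $w_1,w_5\in A$ and
$w_4,w_6\in B$. Among these four vertices, only $w_4$ and $w_5$ are nonadjacent.
Since $a$ has no neighbor in $B$ and $b$ has none in $A$, the vertices
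\[
a,\ w_5,\ w_1,\ w_6,\ w_4,\ b
\]
are distinct and induce $P_6^2$, in this order. This contradicts
Proposition~\ref{prop-P6}.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Concluding remarks}
\label{sec-concluding}

\noindent\textbf{1.}
Condition $(*)$ was applied only to vertices with an induced $P_3$ in their
neighborhood, and these are eligible. So the proof gives the following statement.
\emph{If a $\{\claw,\Gt\}$-free graph $G$ is neither Hamilton-connected nor a line
graph of a multigraph, then it has an eligible vertex $x$ such that $G^*_x$ is
$\{\claw,\Gt\}$-free and not Hamilton-connected.} In particular, a line graph of a
multigraph can be reached by completing single eligible vertices, and every
intermediate graph stays $\Gt$-free.

\bigskip
\noindent\textbf{2.}
On the way to Theorem~\ref{thmA-closure}, it is shown in
\cite[Proposition~7]{KRSV1} that the closure of a 3-connected graph is $W_4$-free.
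Our argument bypasses this intermediate statement and does not reprove it. Also,
the proof of Theorem~\ref{thmA-HC} in \cite{KRSV2} has further computer-assisted
steps, which we have not addressed.

\end{document}
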